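# Regularity of vector potential problems with touching and overlapping conductors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider vector equilibrium measures on finite unions of real intervals, which may touch or overlap in any way. The interaction matrix is any positive definite matrix, or a semidefinite one satisfying the usual independence condition. For real analytic external potentials, and also for potentials with power–logarithmic singularities, we prove that the supports are locally finite unions of intervals and that the densities have convergent expansions at every point. No growth is required where the conductors meet. For the Nikishin chain we deduce the existence of the spectral curve and determine all the exponents that can occur at the point of contact.

## 1 Introduction

This paper concerns the minimizers of the energy

$$
I(\vec\mu)=\sum_{j,k=1}^R a_{jk}\iint\ln\frac1{|x-t|}\,d\mu_j(x)\,d\mu_k(t)+2\sum_{j=1}^R\int V_j\,d\mu_j, \tag{1.1}
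$$

where $\mu_j$ is a positive measure of given mass on a conductor $\Sigma_j$. Such problems come from Hermite–Padé approximation [1, 2] and govern the limiting spectra of several multi-matrix models. The Riemann–Hilbert analysis of these models requires that the supports consist of finitely many intervals. For one measure and a real analytic potential this is a theorem of Deift, Kriecherbauer and McLaughlin [3].

Balogh and Bertola [4] treated the Nikishin chain

$$
\Sigma_j=(-1)^{j-1}[0,\infty),\qquad a_{jj}=2,\quad a_{j,j\pm1}=-1,\quad a_{jk}=0\ \text{ otherwise}, \tag{1.2}
$$

with meromorphic $V_j'$. They showed that the shifted resolvents are the branches of a pseudo-algebraic curve, and deduced that there are finitely many intervals. Their potentials must grow at the origin, so that interacting supports stay apart. They posed the problem of removing this condition. On heuristic grounds they expected a singularity $x^{-2/3}$ for two measures, and arbitrary singularities $x^{-p/q}$ for longer chains.

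Existence and uniqueness for overlapping conductors were later established by Beckermann, Kalyagin, Matos and Wielonsky [5] and by Hardy and Kuijlaars [6]. To our knowledge, the structure of interacting supports that meet has been described only for special data. Bertola and Bothner [7] found the curve of (1.2) for three measures and linear potentials by verifying an Ansatz. Kuijlaars [8] studied a chain in which only one measure feels a field. Martínez-Finkelshtein and Silva [9] obtained a cubic equation for critical measures in the plane, for one $3\times3$ matrix of rank two, polynomial fields, and supports with finitely many common points.

Our main result, Theorem 5.1, extends the theorem of [3] to every positive definite matrix and every relative position of the conductors on the line. It also allows semidefinite matrices, and potentials with singularities such as $|x|^{a}$, $x\ln x$ or poles. In this generality there need not be a spectral curve, so the proof cannot rely on one.

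Section 2 contains the assumptions. In Section 3 we turn the variational conditions into a boundary condition for the resolvents, which we analyze in Section 4. Section 5 contains the main theorem and a version for conductors in the plane. In Section 6 we obtain the curve of [4] without the growth condition. In Sections 7 and 8 we classify the behavior of the chain at the origin. For potentials analytic there, an unbounded density always behaves like $|x|^{-(q-1)/q}$, so the other exponents $-p/q$ never occur at leading order.

### 1.1 Connection to holomorphic curves

The shifted resolvents form a holomorphic map with boundary values in a finite union of Lagrangian subspaces of $\mathbb C^n$. We must show that it cannot switch between them infinitely often near a point. For two branches in orthogonal position, Cieliebak, Ekholm and Latschev [10] do this by squaring the coordinates. Here there are many branches, at arbitrary angles.

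We instead read the Cauchy–Riemann equation as a gradient flow, as is customary for holomorphic strips [11]. We use a Łojasiewicz inequality in the manner of Simon [12], and the logarithmic convexity of Agmon and Nirenberg [13]. The point is that each term of the resulting expansion lies in *all* the branches that are visited infinitely often, so it can be subtracted without changing the problem. The preliminary estimates use difference quotients and Widman's hole filling [14], both familiar from the Signorini problem [15].

## 2 The vector potential problem

**Definition 2.1.** A *tame germ* is a finite sum

$$
\sum z^{\lambda}(\ln z)^k\,h_{\lambda,k}(z),\qquad \lambda\in\mathbb R,\quad k=0,1,2,\dots,
$$

with $h_{\lambda,k}$ holomorphic at $0$. It is considered for small $z\ne0$ with $0\le\arg z\le\pi$. A function $f$ on a union of intervals $\Sigma$ is *tame* if, for every $x_0\in\Sigma$ and every side of $x_0$ contained in $\Sigma$, the function $f(x_0\pm s)$ agrees with a tame germ for small $s>0$. It is *tame at infinity* if the same holds for $f(\pm1/s)$.

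Real analytic functions are tame, and so are real primitives of meromorphic functions. A tame function is analytic off a locally finite set, and its derivative is tame. A nonzero tame germ is asymptotic to some $cs^\lambda(\ln s)^k$ with $c\neq0$, so it has no zeros for small $s>0$.

**Definition 2.2.** The data are *admissible* if:

- **[A1]** each $\Sigma_j\subset\mathbb R$ is a finite union of nondegenerate closed intervals, bounded or not;
- **[A2]** $A=(a_{jk})$ is symmetric positive semidefinite, and $(a_{jk})_{j,k\in J}$ is invertible whenever $\bigcap_{j\in J}\Sigma_j$ contains an interval;
- **[A3]** each $V_j:\Sigma_j\to(-\infty,\infty]$ is lower semicontinuous and tame.

Write $U^\mu(z)=-\int\ln|z-t|\,d\mu(t)$. The abbreviation q.e. means "outside a set of zero capacity".

**Definition 2.3.** Let $\mu_j$ be finite positive measures on $\Sigma_j$, of finite logarithmic energy, with $\int\ln(1+|t|)\,d\mu_j<\infty$. We call $\vec\mu$ an *equilibrium measure* if there are constants $F_j$ such that

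$$
\sum_k a_{jk}U^{\mu_k}+V_j\ge F_j\quad\text{q.e. on }\Sigma_j,\qquad\text{with equality }\mu_j\text{-a.e.} \tag{2.1}
$$

**Remark 2.1.** These are the Euler–Lagrange conditions of (1.1), and they are all that we shall use. If $A$ is positive definite and $V_j(x)/\ln|x|\to\infty$ at infinity, then for given positive masses there is exactly one minimizer, and (2.1) characterizes it [5, Corollary 1.10].

**Remark 2.2.** Condition [A2] holds for every positive definite matrix. It is the independence condition of [5], and it cannot be omitted. If $R=2$, all $a_{jk}=1$, $V_j=0$ and $\Sigma_j=[-1,1]$, then any splitting of the arcsine law into two parts satisfies (2.1). Nor can "tame" be replaced by $C^\infty$. For $R=1$, $A=1$, any smooth density $\rho\ge0$ compactly supported in $(-1,1)$ is in equilibrium on $[-1,1]$ for $V=-U^\rho$.

Fix vectors $\alpha_j\in\mathbb R^n$ with $\alpha_j\cdot\alpha_k=a_{jk}$, and set

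$$
w=\sum_j\alpha_jU^{\mu_j},\qquad W_j(z)=\int\frac{d\mu_j(t)}{z-t},\qquad W=\sum_j\alpha_jW_j=-w_x+iw_y .
$$

The sum in (2.1) equals $\alpha_j\cdot w$. We use the following classical facts [16]. A measure of finite energy does not charge sets of zero capacity, and its potential is a quasi-continuous element of $H^1_{\rm loc}$. For every compactly supported quasi-continuous $f\in H^1(\mathbb C,\mathbb R^n)$,

$$
\int\nabla f\cdot\nabla w=2\pi\sum_j\int\alpha_j\cdot f\,d\mu_j . \tag{2.2}
$$

**Lemma 2.1.** *Let $\vec\mu$ be an equilibrium measure with masses $|\mu_k|$. Suppose that on every unbounded conductor*

$$
V_j(x)-\sum_k a_{jk}|\mu_k|\ln|x|\to+\infty\qquad(|x|\to\infty). \tag{2.3}
$$

*Then all the supports are compact.*

**Proof.** Put $v=w+\sum_k\alpha_k|\mu_k|\ln|z|$. By (2.1) and (2.3), $\alpha_j\cdot v$ agrees $\mu_j$-a.e. with a function tending to $-\infty$ at infinity. Hence (2.2) gives $\int\nabla(\chi v)\cdot\nabla v\le0$ for test functions $\chi\ge0$ supported outside a large disc. So $|v|^2$ is subharmonic there.

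For $|z|\ge1$, the quadratic mean of $\ln(|\zeta|/|\zeta-t|)$ over the disc $|\zeta-z|<|z|/2$ is at most $C+\ln(1+|t|)$. By Minkowski's inequality and the sub-mean value property, $v$ is bounded near infinity almost everywhere, and hence q.e. Thus no $\mu_j$ charges a sufficiently small neighborhood of infinity. **Q.E.D.**

## 3 Boundary values of the resolvents

**Definition 3.1.** Let $\mathsf e_1,\dots,\mathsf e_n$ be a basis of $\mathbb R^n$, with dual basis $\mathsf e_1^*,\dots,\mathsf e_n^*$. The associated *cross* is

$$
X=\{\xi\in\mathbb C^n:\ p_kq_k=0\text{ for all }k\},\qquad p_k=\mathsf e_k\cdot\operatorname{Re}\xi,\quad q_k=\mathsf e_k^*\cdot\operatorname{Im}\xi .
$$

A cross is the union of $2^n$ *faces* $M^\perp+iM$, where $M$ is spanned by a subset of the basis. Each face is Lagrangian: it has real dimension $n$, and $\operatorname{Im}(\xi\cdot\bar\eta)=0$ on it.

We write $B_r(z)$ for a disc and $B_r^+(x)$ for the upper half of a disc with real center. The center is omitted when it is $0$. Wedge products of vector-valued forms include the scalar product.

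**Lemma 3.1.** *Let $G=P+iQ\in H^1(B_1^+,\mathbb C^n)$ have trace in a cross $X$ on $(-1,1)$.*

1. *For $\chi\in C_c^\infty(B_1)$ we have $\int_{B_1^+} d(\chi P)\wedge dQ=\int_{B_1^+} d(\chi Q)\wedge dP=0$.*
2. *Suppose $\|G\|_{L^2}\le K$ and $\int_{B_r(z)\cap B_1^+}|\bar\partial G|^2\le K^2r$ for all discs. Then the $H^1$ and $C^\gamma$ norms of $G$ on $B_{1/4}^+$ are at most $CK$, where $C$ and $\gamma>0$ depend only on $X$. The same holds on full discs, with no boundary condition.*
3. *If $G$ is holomorphic, the even extension of $|G|^2$ is subharmonic in $B_1$.*

**Proof.** The map

$$
(p,q)\mapsto\big(\operatorname{sgn}p\,(|p|-|q|)_+,\ \operatorname{sgn}q\,(|q|-|p|)_+\big)
$$

is a Lipschitz retraction of the plane onto the axes. Apply it to each pair $(p_k,q_k)$ of coordinates of $G$. This gives an $X$-valued map $\tilde G=\tilde P+i\tilde Q$ with the same trace on $(-1,1)$, and with $|\tilde G|\le C|G|$ and $|\nabla\tilde G|\le C|\nabla G|$.

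The gradient of an $H^1$ function vanishes a.e. on its zero set. Since $P\cdot Q=\sum p_kq_k$, the forms $\tilde P\cdot d\tilde Q$, $\tilde Q\cdot d\tilde P$ and $d\tilde P\wedge d\tilde Q$ vanish a.e. So part 1 holds for $\tilde G$. The integrals depend only on the trace, because $\int df\wedge dh=0$ for $f\in H_0^1$ and $h\in H^1$. This proves part 1.

For part 2 we use

$$
|\nabla G|^2=4|\bar\partial G|^2+2(P_x\cdot Q_y-P_y\cdot Q_x),\qquad dP\wedge dQ=d(P-\tilde P)\wedge dQ+d\tilde P\wedge d(Q-\tilde Q).
$$

Integration by parts gives

$$
\int\chi^2|\nabla G|^2\le4\int\chi^2|\bar\partial G|^2+C\int|\chi|\,|\nabla\chi|\,|G-\tilde G|\,|\nabla G| .
$$

This yields the $H^1$ bound on $B^+_{3/4}$. Next let $\chi$ cut off between $B_r(x)$ and $B_{2r}(x)$, with $x$ real. As $G-\tilde G$ vanishes on the axis, Poincaré's inequality on half circles shows that $\mathcal E(r)=\int_{B_r^+(x)}|\nabla G|^2$ satisfies

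$$
\mathcal E(r)\le C\big(\mathcal E(2r)-\mathcal E(r)\big)+CK^2r .
$$

The same holds on interior discs, with $\tilde G$ replaced by the mean of $G$ over the annulus. Adding $C\mathcal E(r)$ to both sides and iterating gives $\mathcal E(r)\le CK^2r^{2\gamma}$. Morrey's lemma gives the Hölder bound.

If $G$ is holomorphic, the identities of part 1 become $\int\nabla(\chi P)\cdot\nabla P=\int\nabla(\chi Q)\cdot\nabla Q=0$. Their sum gives $\int\nabla\chi\cdot\nabla|G|^2\le0$ for $\chi\ge0$, which is part 3. **Q.E.D.**

**Lemma 3.2.** *Let $B$ be a disc with real center, and let $\alpha_j$, $j\in J$, be linearly independent. Let $\mu_j$, $j\in J$, be positive measures on $B\cap\mathbb R$ that do not charge sets of zero capacity. Suppose that a quasi-continuous $v\in H^1(B,\mathbb R^n)$ satisfies (2.2) in $B$, and that $\alpha_j\cdot v\ge0$ q.e. on $B\cap\mathbb R$, with equality $\mu_j$-a.e.*

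*Then $v$ is $H^2$ on both halves of every smaller disc, $d\mu_j=\rho_j\,dx$, and a.e. on $B\cap\mathbb R$*

$$
v_y^+-v_y^-=-2\pi\sum_{j\in J}\rho_j\alpha_j,\qquad \rho_j\;\alpha_j\cdot v_x=0 . \tag{3.1}
$$

**Proof.** Let $v^h$ and $\mu_j^h$ be the translates by a small real $h$. Test the difference of the two equations with $\chi^2(v^h-v)$:

$$
\int\nabla\big(\chi^2(v^h-v)\big)\cdot\nabla(v^h-v)=-2\pi\sum_j\int\chi^2\big(\alpha_j\cdot v\,d\mu_j^h+\alpha_j\cdot v^h\,d\mu_j\big)\le0 .
$$

Hence $\int\chi^2|\nabla(v^h-v)|^2\le4\int|\nabla\chi|^2|v^h-v|^2=O(h^2)$, and $v_x\in H^1_{\rm loc}(B)$. Since $v_{yy}=-v_{xx}$ off the axis, the $H^2$ statement follows.

Green's formula gives $2\pi\sum\alpha_j\,d\mu_j=-(v_y^+-v_y^-)\,dx$. By independence, each $\mu_j$ has a density. Finally, the trace of $\alpha_j\cdot v$ is locally in $H^1$ and vanishes a.e. on $\{\rho_j>0\}$, so its derivative also vanishes a.e. there. **Q.E.D.**

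Call an open interval *ordinary* if it contains no endpoint of a conductor and no point where a potential fails to be analytic. Let $J$ be the set of indices of the conductors containing it. By [A2] the $\alpha_j$, $j\in J$, are independent. So there is a real analytic $\mathbb R^n$-valued function $\psi$ on the interval with

$$
\alpha_j\cdot\psi=V_j'\qquad(j\in J). \tag{3.2}
$$

One choice is $\psi=\sum_{j\in J}\beta_jV_j'$, where $\alpha_j\cdot\beta_k=\delta_{jk}$ for $j,k\in J$.

**Proposition 3.1.** *Let the data be admissible and $\vec\mu$ an equilibrium measure. On an ordinary interval the $\mu_j$ have densities, $W$ is locally $H^1$ up to the axis from above, and for any $\psi$ as in (3.2)*

$$
\operatorname{Im}W=-\pi\sum_{j\in J}\rho_j\alpha_j,\qquad \rho_j\;\alpha_j\cdot\operatorname{Re}(W-\psi)=0 . \tag{3.3}
$$

*In particular, the trace of $W-\psi$ lies in the cross of any basis containing $\{\alpha_j\}_{j\in J}$.*

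**Proof.** Choose a real primitive $\Psi$ of $\psi$ with $\alpha_j\cdot\Psi=V_j-F_j$ for $j\in J$. Apply Lemma 3.2 to $v=w+\operatorname{Re}\Psi$. This function is even in $y$, and $W-\psi=-v_x+iv_y$. **Q.E.D.**

## 4 The local problem

**Theorem 4.1.** *Let $X_\pm$ be crosses and $\psi_\pm$ tame germs with values in $\mathbb C^n$. Let $g$ be holomorphic in a small half disc $B_r^+$, and $H^1$ near every real point $x$ with $0<|x|<r$. Suppose that*

$$
g(x)-\psi_\pm(x)\in X_\pm\quad\text{for a.e. }\pm x>0,\qquad |g(z)|\le\frac{C|z|^{-N}}{\operatorname{Im}z}.
$$

*Then $g$ is a tame germ. If $\psi_+=\psi_-=0$, it contains no logarithms.*

We use the coordinates $z=e^{-t+i\theta}$ on a half strip $t\ge t_0$, $0\le\theta\le\pi$, and increase $t_0$ when needed. A dot denotes $\partial_t$. Holomorphic functions satisfy $\dot g=ig_\theta$. We regard functions on the strip as curves in the *real* Hilbert space $\mathcal H=L^2((0,\pi),\mathbb C^n)$, with $\langle u,v\rangle=\operatorname{Re}\int_0^\pi u\cdot\bar v\,d\theta$. Statements involving derivatives are meant for almost every $t$.

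Fix nonempty sets $\mathcal L_\pm$ of faces of $X_\pm$, and let $K_\pm=\bigcap_{L\in\mathcal L_\pm}L$. For $\sigma=(L_+,L_-)\in\mathcal L_+\times\mathcal L_-$ put

$$
D_\sigma=\{u\in H^1(0,\pi):u(0)\in L_+,\ u(\pi)\in L_-\},\qquad D=\bigcap_\sigma D_\sigma .
$$

Let $T=i\partial_\theta+\kappa$, with $\kappa$ real. Since the faces are Lagrangian, $T$ is self-adjoint on each $D_\sigma$, with compact resolvent. If $\Pi_\sigma$ is the orthogonal projection onto its kernel, then

$$
\|u-\Pi_\sigma u\|\le C\|Tu\|\qquad(u\in D_\sigma). \tag{4.1}
$$

The kernel consists of the functions $e^{i\kappa\theta}\xi$ with $\xi\in L_+\cap e^{-i\pi\kappa}L_-$. The values of $\kappa$ for which it is nonzero are discrete and $1$-periodic, so they form finitely many cosets of $\mathbb Z$.

A function $c$ on the closed half strip is *adapted* if:

- it is continuous and locally $H^1$;
- $c(t,0)$ always lies in some member of $\mathcal L_+$, and lies in each member for arbitrarily large $t$;
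- the same holds for $c(t,\pi)$ and $\mathcal L_-$.

This property survives multiplication by a smooth positive function of $t$, and addition of a smooth curve in $D$.

Lemma 3.1 has two consequences for adapted $c=P+iQ$. First, $\langle c,ic_\theta\rangle=\int(Q\cdot P_\theta-P\cdot Q_\theta)\,d\theta$. By a partition of unity, part 1 applies with $\chi=\chi(t)$. It shows that $\langle c,Tc\rangle$ agrees a.e. with a locally absolutely continuous function, and that

$$
\frac d{dt}\langle c,Tc\rangle=2\langle\dot c,Tc\rangle . \tag{4.2}
$$

Second, part 2 gives, on the rectangle $[t-1,t+1]\times[0,\pi]$,

$$
\|c\|_{H^1}+\|c\|_{C^\gamma}\le C\operatorname*{ess\,sup}_{[t-2,\,t+2]}\big(\|c\|+\|\dot c-ic_\theta\|\big). \tag{4.3}
$$

**Lemma 4.1.** *Let $c$ be adapted, with $\|c(t)\|=O(e^{\eta t})$ for every $\eta>0$. Suppose that*

$$
\dot c=Tc+b(t)+O(e^{-\delta t})
$$

*in $\mathcal H$, where $\delta>0$ and $b$ is a polynomial with coefficients in $\mathcal H$. Then there is a polynomial $p$ with coefficients in $D$ such that $\dot p=Tp+b$ and $\|c-p\|$ decays exponentially.*

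**Proof.** Let $m\ge0$ be an integer with $m\ge\deg b$. Write $b=b_0t^m+b_1t^{m-1}+\cdots$, with $b_1=0$ if $m=0$. Then $u=t^{-m}c$ satisfies

$$
\dot u=Tu+b_0+\frac{b_1-mu}t+r,\qquad\|r\|=O(t^{-2}). \tag{4.4}
$$

Define

$$
E(u)=\tfrac12\langle u,Tu\rangle+\langle b_0,u\rangle,\qquad E_1(u)=\langle b_1,u\rangle-\tfrac m2\|u\|^2,\qquad\Phi=E(u)+\frac{E_1(u)}t .
$$

The function $E_1$ is bounded above. By (4.2),

$$
\dot\Phi=\langle\dot u,\dot u-r\rangle-E_1(u)/t^2 . \tag{4.5}
$$

Whenever $\Pi_\sigma b_0=0$, let $u_\sigma\in D_\sigma$ solve $Tu_\sigma+b_0=0$, $\Pi_\sigma u_\sigma=0$. For $v\in D_\sigma$ we have $\Pi_\sigma(Tv+b_0)=\Pi_\sigma b_0$. Since there are finitely many $\sigma$, there is $\varepsilon_0>0$ with the following property. If $v\in D_\sigma$ and $\|Tv+b_0\|<\varepsilon_0$, then $\Pi_\sigma b_0=0$ and

$$
\|v-\Pi_\sigma v-u_\sigma\|\le C\|Tv+b_0\|,\qquad|E(v)-E(u_\sigma)|\le C\|Tv+b_0\|^2 . \tag{4.6}
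$$

Here we used (4.1) and $E(v)-E(u_\sigma)=\frac12\langle v-u_\sigma,T(v-u_\sigma)\rangle$. If $b_0=0$, we may take $\varepsilon_0=\infty$.

We descend in $m$. The induction hypothesis is that, for some constant $E_\infty$,

$$
|E(u)-E_\infty|\le C\|Tu+b_0\|^2\qquad\text{for large }t. \tag{4.7}
$$

To start, take $m\ge1$ greater than $\deg b$. Then $b_0=0$, and (4.7) holds with $E_\infty=0$.

*Step 1. If $\operatorname{ess\,lim\,inf}_{t\to\infty}\|Tu+b_0\|=0$, then $\int^\infty\|\dot u\|^2<\infty$, and (4.7) holds with $E_\infty=\lim E(u)$.*

By (4.5), $\dot\Phi\ge\frac12\|\dot u\|^2-Ct^{-2}$. By (4.6), $\Phi$ is bounded above along a sequence of times tending to infinity. So $\Phi$ has a finite limit $E_\infty$, and $\int^\infty\|\dot u\|^2<\infty$. It follows that $\|u\|^2=o(t)$, and hence $E(u)\to E_\infty$.

There are finitely many numbers $E(u_\sigma)$, so for large $t$ we have $|E(u)-E_\infty|\le|E(u)-E(u_\sigma)|$ for all of them. Thus (4.6) gives (4.7) when $\|Tu+b_0\|<\varepsilon_0$. At the other times (4.7) holds because $E(u)$ is bounded.

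*Step 2. If $m\ge1$ and (4.7) holds, then $\int^\infty t\|\dot u\|^2dt<\infty$.*

By (4.4) and (4.7),

$$
|E(u)-E_\infty|\le C\|\dot u\|^2+C(1+\|u\|^2)/t^2 .
$$

Put $\Xi=t(\Phi-E_\infty)$. Then $\dot\Xi=t\langle\dot u,\dot u-r\rangle+E(u)-E_\infty$ by (4.5). Also $E_1(u)\le C-\frac14\|u\|^2$. Therefore, for large $t$,

$$
\Xi\le Ct\|\dot u\|^2+C,\qquad\dot\Xi\ge\frac t2\|\dot u\|^2-C\,\frac{1+\|u\|^2}{t^2}. \tag{4.8}
$$

Let $\Theta(t)=\int_{t_1}^ts\|\dot u\|^2ds$. By the Cauchy–Schwarz inequality,

$$
\|u(s)\|^2\le2\|u(t_1)\|^2+2\Theta(s)\ln(s/t_1).
$$

Hence $\int_{t_1}^t\|u\|^2s^{-2}ds\le C(t_1)+2\Theta(t)/t_1$. For $t_1$ large, integration of the second inequality in (4.8) gives $\Xi\ge\Theta/4-C$. The first then gives $\Theta\le C\dot\Theta+C$.

If $\Theta$ were unbounded, it would therefore grow exponentially. But (4.3), (4.4) and the growth assumption give $\Theta=O(e^{\eta t})$ for every $\eta>0$. So $\Theta$ is bounded.

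*Step 3. Passage from $m\ge1$ to $m-1$.*

By Step 2, $\|u\|^2=O(\ln t)$, and the variation of $u$ on $[2^k,2^{k+1}]$ tends to zero. We can also choose times $t_k$ in these intervals, outside any given null set, with $t_k\dot u(t_k)\to0$.

At these times $Tu+b_0\to0$, by (4.4). Choose $\sigma=\sigma(k)$ with $u(t_k)\in D_\sigma$. By (4.6), $\Pi_\sigma b_0=0$ for large $k$, and $u-\Pi_\sigma u-u_\sigma\to0$. Applying $t\,\Pi_\sigma$ to (4.4) gives $\Pi_\sigma(b_1-mu)\to0$. So $u(t_k)$ approaches the finite set

$$
\{u_\sigma+\Pi_\sigma b_1/m:\ \Pi_\sigma b_0=0\}.
$$

As the variations tend to zero, $u(t)$ converges to one point $u_\infty$ of this set. In particular $Tu_\infty+b_0=0$.

By (4.3) the convergence is uniform on $[0,\pi]$. Each face in $\mathcal L_\pm$ is closed and is visited at arbitrarily large times. Hence $u_\infty\in D$.

It follows that $\tilde c=c-t^mu_\infty$ satisfies the hypotheses of the lemma, with

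$$
\tilde b=b-b_0t^m-mt^{m-1}u_\infty .
$$

This polynomial has degree at most $m-1$, and its coefficient of $t^{m-1}$ is $\tilde b_0=b_1-mu_\infty$. For $\tilde u=t^{1-m}\tilde c$, equation (4.4) gives

$$
T\tilde u+\tilde b_0=t\dot u+m(u-u_\infty)-tr,
$$

which tends to zero along $t_k$. By Step 1, (4.7) holds for $\tilde c$ at level $m-1$.

*Step 4. The level $m=0$.*

Now $u=c$, $\|r\|=O(e^{-\delta t})$, and the hypothesis of Step 1 holds. Put $\Theta(t)=\int_t^\infty\|\dot u\|^2$. By (4.5) and (4.7),

$$
\tfrac12\Theta-Ce^{-2\delta t}\le E_\infty-E(u)\le-C\dot\Theta+Ce^{-2\delta t}.
$$

So $\Theta$ decays exponentially, and $u$ converges exponentially to some $u_\infty$. Since $Tu+b_0\to0$ along a sequence, $u_\infty\in H^1$ and $Tu_\infty+b_0=0$. As before, $u_\infty\in D$. The sum of $u_\infty$ and the terms removed in Step 3 is the required polynomial. **Q.E.D.**

**Proof of Theorem 4.1.** By Lemma 3.1, $g$ is continuous up to the axis away from $0$. For small real $x\ne0$, the function

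$$
\big(x^2/4-(z-x)^2\big)\,(g-\psi_\pm)(z)
$$

has trace in $X_\pm$ on the diameter of $B_{|x|/2}(x)$. On the boundary circle the first factor has modulus $|x|\,|\operatorname{Im}z|$. Part 3 of Lemma 3.1 and the maximum principle then bound $g$ on $B^+_{|x|/4}(x)$ by a power of $|x|$. Thus $g=O(|z|^{-N'})$ uniformly, for some $N'$.

Let $\mathcal L_\pm$ consist of the faces that contain $(g-\psi_\pm)(x)$ for a sequence $x\to0^\pm$. Then

$$
G=g-\psi_+-\frac\theta\pi(\psi_--\psi_+)
$$

is adapted, and $\dot G-iG_\theta=f$, where $f=\frac i\pi(\psi_--\psi_+)$.

Let $\Lambda$ be a finite union of cosets of $\mathbb Z$ containing the exponents of $\psi_\pm$ and all $\kappa$ for which some $\Pi_\sigma\ne0$. Write

$$
\psi_\pm=\sum_{\lambda\in\Lambda}z^\lambda\psi_{\pm,\lambda}(\ln z),\qquad f=\sum_{\lambda\in\Lambda}e^{-\lambda t}f_\lambda(t).
$$

The polynomials $\psi_{\pm,\lambda}$ have bounded degree, vanish for very negative $\lambda$, and grow at most geometrically in $\lambda$.

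*An asymptotic expansion.* We claim that there are polynomials $G_\lambda$, $\lambda\in\Lambda$, with coefficients in $D$ and zero for very negative $\lambda$, such that $\dot G_\lambda=(i\partial_\theta+\lambda)G_\lambda+f_\lambda$ and, for every real $\kappa$,

$$
\Big\|G-\sum_{\lambda<\kappa}e^{-\lambda t}G_\lambda\Big\|=O(e^{-(\kappa-\eta)t})\quad\text{for all }\eta>0. \tag{4.9}
$$

This holds for very negative $\kappa$. Suppose that the terms with $\lambda<\kappa$ have been found. Lemma 4.1 applies to $e^{\kappa t}$ times the remainder, with $b=f_\kappa$, and produces $G_\kappa$. If $\kappa\notin\Lambda$, then $b=0$ and the leading coefficient of $G_\kappa$ lies in the kernel of $T$, so $G_\kappa=0$. Thus (4.9) holds for slightly larger $\kappa$. It also passes to increasing limits, since the terms are uniquely determined and $\Lambda$ is discrete. This proves the claim.

*A convergent particular solution.* Add to $e^{-\lambda t}G_\lambda$ the terms of exponent $\lambda$ in $\psi_++\frac\theta\pi(\psi_--\psi_+)$. The result is holomorphic, and equals $e^{-\lambda t}$ times a polynomial in $t$. Hence it has the form $z^\lambda p_\lambda(\ln z)$, where the polynomial $p_\lambda$ satisfies

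$$
(p_\lambda-\psi_{+,\lambda})(\ell)\in K_+,\qquad(p_\lambda-\psi_{-,\lambda})(\ell+i\pi)\in e^{-i\pi\lambda}K_-\qquad(\ell\in\mathbb R). \tag{4.10}
$$

Apart from its data $\psi_{\pm,\lambda}$, this real linear system depends only on $\lambda$ modulo $1$. For each of the finitely many classes, the data of the given bounded degree for which it is solvable form a finite-dimensional space. Choose a linear solution operator on that space.

We obtain solutions $p_\lambda^*$ of (4.10) of bounded degree and at most geometric growth. So $g^*=\sum z^\lambda p_\lambda^*(\ln z)$ is a tame germ, and $g^*-\psi_\pm\in K_\pm$ on the two half axes. If $\psi_\pm=0$, then $g^*=0$.

*The homogeneous part.* The function $h=g-g^*$ is holomorphic and adapted. By (4.9) it has an asymptotic expansion $\sum e^{-\lambda t}h_\lambda(t)$, where the $h_\lambda$ are polynomials with coefficients in $D$ and $\dot h_\lambda=(i\partial_\theta+\lambda)h_\lambda$.

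If $h_\lambda$ had positive degree, its leading coefficient would lie in both the kernel and the range of a self-adjoint operator, which is impossible. So $h_\lambda=e^{i\lambda\theta}\xi_\lambda$ with $\xi_\lambda\in\mathbb C^n$, and these eigenfunctions are mutually orthogonal. Since $h_\lambda$ belongs to every $D_\sigma$,

$$
\frac d{dt}\langle h,h_\lambda\rangle=\langle ih_\theta,h_\lambda\rangle=-\lambda\langle h,h_\lambda\rangle .
$$

Thus $e^{\lambda t}\langle h,h_\lambda\rangle$ is constant, and the expansion shows that its value is $\|h_\lambda\|^2$. Consequently $\|h_\lambda\|\le e^{\lambda t_0}\|h(t_0)\|$, and $\sum\xi_\lambda z^\lambda$ converges near $0$.

*The remainder.* The function $k=h-\sum\xi_\lambda z^\lambda$ is holomorphic and adapted, and $H=\|k\|^2$ decays faster than any exponential. We have $\dot H=2\langle k,ik_\theta\rangle$, so (4.2) gives $\ddot H=4\|\dot k\|^2$. Hence $H\ddot H\ge\dot H^2$.

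If $H(t_1)>0$, then $\ln H$ stays above its tangent at $t_1$ as long as $H>0$, and therefore for all $t>t_1$. This contradicts the decay. So $k=0$, and $g=g^*+\sum\xi_\lambda z^\lambda$. **Q.E.D.**

## 5 Regularity of the equilibrium measure

For a set of indices $S$, let $\tau_S$ be the orthogonal involution of $\mathbb R^n$ equal to $-1$ on the span of $\{\alpha_j\}_{j\in S}$ and to $+1$ on its orthogonal complement.

**Theorem 5.1.** *Assume [A1]–[A3], and let $\vec\mu$ be an equilibrium measure.*

1. *Each $\mu_j$ has a tame density $\rho_j$, and its support is a locally finite union of intervals.*
2. *The number of intervals is finite if (2.3) holds, or more generally if the supports are compact. It is also finite if the potentials are tame at infinity.*
3. *Let $J_0=\{j:x_0\in\Sigma_j\}$. Suppose that $(a_{jk})_{j,k\in J_0}$ is invertible and that the $V_j$, $j\in J_0$, are analytic at $x_0$. Let $S_\pm$ be the sets of indices whose densities are positive immediately to the right and to the left of $x_0$. Then, for small $s>0$,*
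$$
\rho_j(x_0\pm s)=\sum_\lambda s^\lambda h^\pm_{j,\lambda}(s).
$$
*The sum is finite, the $h^\pm_{j,\lambda}$ are analytic at $0$, each $\lambda>-1$, and each $e^{2\pi i\lambda}$ is an eigenvalue of $\tau_{S_-}\tau_{S_+}$.*

**Proof.** Fix $x_0\in\mathbb R$. Short intervals on either side of $x_0$ are ordinary. On each of them take $\psi_\pm=\sum\beta_jV_j'$ as in (3.2). By [A3] these functions continue to tame germs in $z-x_0$. Moreover $|W(z)|\le C/\operatorname{Im}z$. By Proposition 3.1 and Theorem 4.1, $W(x_0+z)$ is a tame germ.

On each side, $\rho_j=-\frac1\pi\beta_j\cdot\operatorname{Im}W$ for the conductors present there, so $\rho_j$ is tame. Near $x_0$, on each side, it is therefore identically zero or everywhere positive. The measures have no atoms, and part 1 follows.

If the potentials are tame at infinity, the same argument applies to $W(-1/z)$. Together with Lemma 2.1, this proves part 2.

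On an ordinary interval where $S=\{j:\rho_j>0\}$ is constant, (3.3) gives

$$
\overline{g(x+i0)}=\tau_S\,g(x+i0),\qquad g=W-\psi. \tag{5.1}
$$

In part 3 we can use the same $\psi$, analytic at $x_0$, on both sides. Theorem 4.1 then gives $g(x_0+z)=\sum\xi_\lambda z^\lambda$, with no logarithms. Since there are no atoms, $yW(x_0+iy)\to0$, so only exponents $\lambda>-1$ occur. Applying (5.1) on the two sides gives $\bar\xi_\lambda=\tau_{S_+}\xi_\lambda=e^{2\pi i\lambda}\tau_{S_-}\xi_\lambda$. **Q.E.D.**

**Remark 5.1.** An integrable tame density is locally in $L^p$ for some $p>1$, so all the potentials $U^{\mu_k}$ are continuous. By (2.1) and lower semicontinuity, $\operatorname{supp}\mu_j$ avoids every point where $V_j=+\infty$. In particular, a term $-a\ln|x|$ keeps $\mu_j$ away from the origin for every $a>0$.

The method also covers conductors on analytic arcs, on $\mathbb R\cup i\mathbb R$, or on regular stars. Definition 2.3 makes sense for closed sets in $\mathbb C$.

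**Corollary 5.1.** *Let $A$ be positive semidefinite and $\vec\mu$ an equilibrium measure on closed sets $\Sigma_j\subset\mathbb C$. Suppose that, in a conformal coordinate $\zeta$ centered at $z_0$, each $\Sigma_j$ is locally a union of some of the rays $\arg\zeta=k\pi/N$. Suppose that on each ray the potentials are tame germs in $|\zeta|$, and that the conductors containing the ray have independent vectors $\alpha_j$. Then on each ray the measures have densities that are tame germs in $|\zeta|$.*

**Proof.** Let $\zeta_k(z)$ map a small upper half disc onto the sector $k\pi/N<\arg\zeta<(k+1)\pi/N$, with $\zeta_k^N=z$ for even $k$ and $\zeta_k^N=\bar z$ for odd $k$. Put $w_k=w\circ\zeta_k$ and $g_k=(-\partial_x+i\partial_y)w_k$. These $2N$ functions $g_k$ are holomorphic. They are $O(1/\operatorname{Im}z)$, since $|\nabla w|$ is at most a constant divided by the distance to the rays.

Along each half axis the indices fall into pairs $k,l$ of sectors sharing a ray. The functions $w_k(z)$ and $w_l(\bar z)$ together represent $w$ in a conformal coordinate across that ray. By conformal invariance, Lemma 3.2 applies after adding $\operatorname{Re}\Psi$ as in Proposition 3.1. It shows that $g_k+g_l-2\psi$ has trace in a cross, with $\psi$ tame, and that $g_k-g_l$ has trace in $i\mathbb R^n$.

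An orthogonal sum of crosses is a cross. Hence Theorem 4.1 applies to $(g_k)_k$ in $\mathbb C^{2Nn}$, and (3.1) gives the densities. The substitutions $s\mapsto s^{N}$ and $s\mapsto s^{1/N}$ preserve tameness. **Q.E.D.**

## 6 Spectral curve

We return to admissible data on the line, and add the following hypothesis.

**Assumption.** *There is a function $\psi$, meromorphic in a symmetric neighborhood $\Omega$ of $\mathbb R$ and real on $\mathbb R$, such that $\alpha_j\cdot\psi=V_j'$ on $\Sigma_j$, away from the poles, for every $j$.*

If $A$ is invertible and the $V_j'$ are meromorphic, we take $\psi=\sum_j\alpha_j(A^{-1}\vec V')_j$. Then

$$
g=W-\psi=\sum_j\alpha_jY_j,\qquad Y_j=W_j-(A^{-1}\vec V')_j .
$$

**Theorem 6.1.** *Let $\mathcal O\subset\mathbb R^n$ be a set of $d$ points, invariant under every $\tau_S$ that occurs in (5.1). Then the coefficients of*

$$
\prod_{v\in\mathcal O}\big(y-v\cdot g(x)\big)=y^d+C_1(x)y^{d-1}+\dots+C_d(x)
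$$

*are meromorphic in $\Omega$. Apart from the poles of $\psi$, the coefficient $C_k$ can have poles only at endpoints of conductors, of order at most $k-1$. If $\psi$ is rational, so are the $C_k$.*

**Proof.** By Theorem 5.1 and (5.1), outside a locally finite subset of $\mathbb R$ we have $g(x-i0)=\tau_S\,g(x+i0)$, with continuous boundary values. The factors are thus permuted across the axis, and the $C_k$ extend holomorphically by Morera's theorem.

At the remaining points $g$ is tame, so the singularities are at worst poles. If $\psi$ is regular at such a point $x_0$, then $g=o(|z-x_0|^{-1})$, because there are no atoms. If moreover $x_0$ is not an endpoint of a conductor, then $g$ is bounded, by Proposition 3.1 and Lemma 3.1. For rational $\psi$ the potentials are tame at infinity, so the singularity there is also at worst a pole. **Q.E.D.**

**Corollary 6.1.** *Let $A$ be the Nikishin matrix of (1.2), and let the $V_j'$ be meromorphic near $\mathbb R$. Let the conductors be any finite unions of intervals such that each $\Sigma_j\cap\Sigma_{j+1}$ is finite. Put $Y_0=Y_{R+1}=0$. Then the functions $Z_k=Y_{k+1}-Y_k$, $0\le k\le R$, are the roots of an equation*

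$$
y^{R+1}+C_2(x)y^{R-1}+\dots+C_{R+1}(x)=0,
$$

*with coefficients as in Theorem 6.1.*

**Proof.** Let $e_0,\dots,e_R$ be the standard basis of $\mathbb R^{R+1}$, and take $\alpha_j=e_{j-1}-e_j$. Then $Z_k=e_k\cdot g$ and $\sum Z_k=0$. No set $S$ contains two consecutive indices, so each $\tau_S$ is a product of disjoint transpositions of the $e_k$. Take $\mathcal O=\{e_0,\dots,e_R\}$. **Q.E.D.**

**Remark 6.1.** For the conductors (1.2) this is, up to sign conventions, the main theorem of [4] with no growth condition at the origin. The use of finite reflection orbits to build spectral curves is known from matrix models; see Kostov [17] and Borot and Eynard [18].

## 7 The special case

We now consider the chain (1.2), and put $\epsilon_j=(-1)^{j-1}$.

**Theorem 7.1.** *Assume [A3], and suppose that each $V_j$ is either analytic at $0$ or equal to $+\infty$ there. Let $l+1,\dots,l+q-1$ be a maximal string of consecutive indices with $0\in\operatorname{supp}\mu_j$, where $q\ge2$. Then there are $c>0$ and*

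$$
\lambda\in\Big\{-1+\frac1q,\ \ 1\pm\frac1q,\ \ 3\pm\frac1q,\ \ 5\pm\frac1q,\ \dots\Big\} \tag{7.1}
$$

*such that, as $s\to0^+$,*

$$
\rho_{l+k}(\epsilon_{l+k}s)=c\,\sin\frac{\pi k}q\;s^\lambda\,\big(1+O(s^{1/q})\big),\qquad k=1,\dots,q-1 .
$$

**Proof.** By Remark 5.1 the potentials in the string are analytic at $0$. The supports of $\mu_l$ and $\mu_{l+q}$, if these are present, are disjoint from the adjacent conductors. Their potentials can therefore be absorbed into the external fields. After a reflection if necessary, we may assume $l=0$ and $q=R+1$.

By the proof of part 3 of Theorem 5.1, each $Y_j$ is a convergent sum of powers $z^\lambda$ with $\lambda>-1$. It is real on the half axis opposite to $\Sigma_j$. Using principal branches, we can write

$$
Y_j(z)=\epsilon_j\sum_\lambda\eta_{j,\lambda}(-\epsilon_jz)^\lambda,\qquad\rho_j(\epsilon_js)=\sum_\lambda\frac{\sin\pi\lambda}\pi\,\eta_{j,\lambda}\,s^\lambda,
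$$

with real $\eta_{j,\lambda}$. Each $\rho_j$ is positive on $\Sigma_j$ near $0$. So (3.3) gives $\operatorname{Re}(2Y_j-Y_{j-1}-Y_{j+1})=0$ there, that is,

$$
\eta_{j-1,\lambda}+\eta_{j+1,\lambda}=-2\cos(\pi\lambda)\,\eta_{j,\lambda},\qquad\eta_{0,\lambda}=\eta_{q,\lambda}=0 .
$$

A nonzero solution is a multiple of $\big(\sin(\pi pj/q)\big)_j$, where $1\le p\le q-1$ and $-\cos\pi\lambda=\cos(\pi p/q)$. In particular, all the exponents lie in $\frac1q\mathbb Z\setminus\mathbb Z$.

For the least exponent present, positivity of the densities gives $\eta_{j,\lambda}\sin\pi\lambda\ge0$ for all $j$. The vectors with $p\ge2$ change sign, being orthogonal to the positive vector with $p=1$. Hence $p=1$, which gives (7.1). **Q.E.D.**

For two measures that both reach the origin, the only possible blow-up is thus $|x|^{-2/3}$, as predicted in [4].

## 8 An explicit example

We show that every exponent in (7.1) is attained with polynomial potentials. The construction uses the Chebyshev-type functions of the $O(n)$ model, where exponents of this form are known from the work of Kostov and Staudacher [19].

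Let $\lambda>-1$ be any non-integer. Write $\lambda=N-\nu$, with $N\ge0$ an integer and $0<\nu<1$, and put $a=-2\cos\pi\lambda$. The function

$$
y(z)=\cos\big(\nu\arccos(-1/z)\big)
$$

is holomorphic off $[0,1]$, with $y(\infty)=\cos(\pi\nu/2)$. For $s=1/\cosh\phi\in(0,1)$, $\phi>0$, we have

$$
y(s\pm i0)=\cosh\nu(\phi\pm i\pi),\qquad y(-s)=\cosh\nu\phi .
$$

Let $P$ be the polynomial part of $z^Ny(z)$ at infinity. Then $P(z)-z^Ny(z)$ is the resolvent of the positive density

$$
\rho(s)=\frac{\sin\pi\nu}\pi\,s^N\sinh\Big(\nu\operatorname{arccosh}\frac1s\Big),\qquad0<s<1,
$$

which behaves like a multiple of $s^\lambda$ at the origin.

Define a polynomial $V$ by $V'(s)=2P(s)+aP(-s)$. Its leading coefficient is positive, since $|a|<2$. Put

$$
\varphi(s)=2U^\rho(s)-aU^\rho(-s)+V(s).
$$

As $(-1)^Na=-2\cos\pi\nu$, we find

$$
\varphi'(s)=2s^N\big(\operatorname{Re}y(s+i0)-\cos(\pi\nu)\,y(-s)\big).
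$$

This vanishes on $(0,1)$. For $s=1/\cos\vartheta>1$, $0<\vartheta<\pi/2$, we have $y(s)=\cos\nu(\pi-\vartheta)$ and $y(-s)=\cos\nu\vartheta$. Hence $\varphi'(s)=2s^N\sin\pi\nu\,\sin\nu\vartheta>0$. So $\varphi$ is constant on $[0,1]$ and larger on $(1,\infty)$.

If $\lambda$ belongs to (7.1), then $a=2\cos(\pi/q)$. Take $R=q-1$ and

$$
\rho_j(x)=\sin\frac{\pi j}q\;\rho(\epsilon_jx),\qquad V_j(x)=\sin\frac{\pi j}q\;V(\epsilon_jx).
$$

The left side of (2.1) is then $\sin(\pi j/q)\,\varphi(\epsilon_jx)$. By Remark 2.1 these densities form the minimizer for their masses. Thus the list (7.1) is exact.

For arbitrary non-integer $\lambda>-1$, take $R=2$, $a_{11}=a_{22}=2$ and $a_{12}=-a$, with potentials $V(\pm x)$ on the two half lines. The minimizer has densities $\rho(\pm x)$. If $\lambda$ is irrational, the resolvents have a branch point of infinite order, and satisfy no polynomial equation with meromorphic coefficients. Theorem 5.1 therefore includes problems that have no spectral curve, and its bound $\lambda>-1$ is optimal.

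## 9 Concluding remarks

Three questions are not settled here. First, the proof gives no bound on the number of intervals, for instance in terms of the degrees of polynomial potentials.

Second, Corollary 5.1 does not cover arcs that are tangent, meet at irrational angles, or cannot be straightened simultaneously. At irrational angles the system (4.10) is no longer periodic in $\lambda$, and small divisors may prevent convergence.

Third, we have not considered upper constraints on the measures, which arise in discrete ensembles [20]. They lead to boundary values in a union of affine Lagrangian subspaces, and Lemma 4.1 would have to be extended to that setting.
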